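# The XYZ chain with Dzyaloshinsky–Moriya interactions at weak anisotropy: a proof of the first-order transition, and a conical phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the ground-state phase diagram of the spin-1/2 XYZ chain with Dzyaloshinsky–Moriya (DM) interactions near its ferromagnetic Heisenberg point, for every DM angle $0<\varphi<\pi/2$. The magnetization is selected by an explicit quartic potential, which is tricritical at $\sin\varphi_*=(\sqrt{17}-1)/4$. For $\varphi>\varphi_*$ we prove that the transition from the $z$ ferromagnet to the helix is first order at all sufficiently small nonzero anisotropies, and we locate it to second order. For $\varphi<\varphi_*$ the direct transition is replaced by a conical phase, with long-range order at intermediate magnetization. The proof rests on a multiscale localization of domain walls, and needs neither a spectral gap nor reflection positivity.

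## 1. Introduction

The XYZ chain with a DM term governs the Mott insulator of spin-orbit-coupled bosons in one dimension. It also describes an interacting Kitaev wire carrying a supercurrent. For generic couplings no exact solution is known.

Peotta, Mazza, Vicari, Polini, Fazio and Rossini [1] computed its phase diagram with the density-matrix renormalization group (DMRG). They found two ferromagnets and a Luttinger liquid, reported first-order transitions out of the liquid, and gave evidence for a disordered strip between the ferromagnets. Their diagram is drawn at DM angle $\varphi=1$, and they saw only quantitative changes at other angles. Related numerical studies [2–5] follow the couplings realized by bosons, and [3] also finds first-order transitions into a spiral phase. Exact results are available on special lines [6,7]. To our knowledge, the order of these transitions has not been proved away from those lines.

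The usual rigorous methods are not adapted to the problem. Quantum Pirogov–Sinai theory [8] perturbs a classical Hamiltonian, and chessboard estimates [9] require reflection positivity. The recent argument of Yin and Lucas [10] allows gapless phases, but starts from a commuting Hamiltonian with a macroscopic energy barrier. Here the reference system is the gapless Heisenberg ferromagnet, and a domain wall has a small finite energy.

In this Article we settle the boundary of the $z$ ferromagnet at weak in-plane anisotropy. We prove the first-order transition seen in [1], with a formula for its position. We also show that it is not universal: below $\varphi_*\simeq0.896$ a phase absent from the diagram of [1] intervenes.

Several ingredients are borrowed. Effective potentials on the ferromagnetic sphere appear in the semiclassical work of Douçot and Simon [11]. We use the IMS localization formula [12], bounds on long transpositions as in [13], and coherent-state resolutions as in [14]. The operator $Y$ below is analogous to a corrector in the non-gradient method for lattice gases [15]. The step that turns energy estimates into statements about infinite-volume phases (Section 3.4 and Appendix B) appears to be new.

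Section 2 defines the model. Section 3 states and derives the phase diagram, Section 4 discusses bosons and fermions, and Section 5 concludes. The appendices contain the error estimates.

## 2. The Model

In the parametrization of [1], the Hamiltonian is

$$
\mathcal H=-\sum_j\left(Je^{i\varphi}S^+_jS^-_{j+1}+J_\Delta S^+_jS^+_{j+1}+\text{H.c.}\right)+J_z\sum_jS^z_jS^z_{j+1}.\tag{1}
$$

The DM coupling is $2J\sin\varphi$. We fix $0<\varphi<\pi/2$ and $\Lambda>0$, and set

$$
J=1,\qquad J_\Delta=\varepsilon>0,\qquad J_z=-2+\lambda\varepsilon^2,\qquad|\lambda|\le\Lambda .
$$

Throughout, $\varepsilon$ is small. Constants $C,c>0$ depend only on $\varphi$ and $\Lambda$ unless stated otherwise.

A *ground state* is a translation-invariant state of the infinite chain with minimal energy per site. Every ground state is a mixture of ergodic ground states. In an ergodic state, the variance of the spatial average of a local observable tends to zero [16].

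### 2.1 Rotated Frame and Energy Density

Put $s_j^\pm=e^{\mp i\varphi j}S_j^\pm$ and $\sigma_j=2S_j^z$. The exchange operator of two rotated spins is

$$
P_{il}=\tfrac12(1+\sigma_i\sigma_l)+s_i^+s_l^-+s_i^-s_l^+ .
$$

Write $P_j=P_{j,j+1}$ and $h_j=1-P_j\ge0$. Collecting the terms on each bond gives $\mathcal H=\sum_j(\mathfrak h_j-\frac12)$, where

$$
\begin{aligned}
\mathfrak h_j&=\tfrac12(h_{j-1}+h_j)+\varepsilon v_j+\tfrac18\lambda\varepsilon^2\sigma_j(\sigma_{j-1}+\sigma_{j+1}),\\
v_j&=\frac{e^{2i\varphi j}}{2i\sin\varphi}\,s_j^+(s_{j+1}^+-s_{j-1}^+)+\text{H.c.}
\end{aligned}\tag{2}
$$

For an interval $I=[a,b]$, the operator $H_I=\sum_{j\in I}\mathfrak h_j$ acts on $\bar I=[a-1,b+1]$. Let $T_I=\sum_{j=a-1}^bh_j$, and let $m_I$ be the average of $\sigma_j$ over $\bar I$.

Let $E(L)$ be the lowest eigenvalue of $H_{[1,L]}$, with $E(0)=0$. Then $e_0=\lim E(L)/L$ equals $\omega(\mathfrak h_0)$ in every ground state $\omega$, and $E(L)\le e_0L$.

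For a unit vector $\psi$, sites $i<l$ in $\bar I$, and any operator $A$, we have

$$
\begin{gathered}
\|(1-P_{il})\psi\|\le2\sum_{j=i}^{l-1}\|h_j\psi\|\le C\big((l-i)\langle T_I\rangle\big)^{1/2},\\
|\langle A\rangle-\langle P_{il}AP_{il}\rangle|\le2\|A\|\,\|(1-P_{il})\psi\| .
\end{gathered}\tag{3}
$$

The first line follows by factoring $P_{il}$ into adjacent transpositions and using $h_j^2=2h_j$.

The operator $v_j$ is odd under $P_{j-1,j+1}$. Hence $|\langle v_j\rangle|\le C\langle h_{j-1}+h_j\rangle^{1/2}$, and

$$
H_I\ge\tfrac14T_I-C\varepsilon^2|I|.\tag{4}
$$

### 2.2 Exactly Solvable Point and Symmetries

At $\varepsilon=0$ the chain is the Heisenberg ferromagnet in the rotated frame [7]. Let $|n\rangle$ be the spin state pointing along $n\in S^2$ in that frame. Every product of identical states $|n\rangle$ has zero energy. In the original frame it is a cone with pitch $\varphi$ and magnetization $n_z$.

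For all $\varepsilon$, the density (2) is covariant under translations of the original spins. Time reversal is a symmetry and reverses the magnetization.

We also use the *mirror*: a reflection $j\to j_0-j$ combined with complex conjugation in the $S^z$ basis. It maps $\mathfrak h_j$ to $\mathfrak h_{j_0-j}$. It maps a product of states $|n\rangle$ to a product of states $|n'\rangle$ with $n'_z=n_z$.

## 3. Phase diagram

The phase diagram is governed by the following potential on $-1\le m\le1$:

$$
\begin{aligned}
U(m)&=\frac{\lambda m^2}4-\frac{(1-m^4)\cot^2\varphi}{8}-\frac{1+6m^2+m^4}{16\sin\varphi}\\
&=U(0)+\frac{\lambda-\lambda_h}{4}\,m^2+\frac{\lambda_h-\lambda_f}{8}\,m^4,
\end{aligned}\tag{5}
$$

where

$$
\lambda_h=\frac{3}{2\sin\varphi},\qquad\lambda_f=\frac2{\sin\varphi}-\cot^2\varphi .
$$

The quartic coefficient has the sign of $2\cos^2\varphi-\sin\varphi$. It is positive below, and negative above,

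$$
\varphi_*=\arcsin\frac{\sqrt{17}-1}{4}\simeq0.896 .
$$

Let $U_0$ denote the minimum of $U$.

**Theorem.**

*(i) The ground-state energy per site is $-\frac12+\varepsilon^2U_0+O(\varepsilon^{7/3})$.*

*(ii) Let $\varphi\ne\varphi_*$ and $\delta>0$. There is $\varepsilon_0>0$ such that the following holds for $\varepsilon<\varepsilon_0$ and $|\lambda|\le\Lambda$. In every ergodic ground state $\omega$, the magnetization $m=\omega(\sigma_0)$ satisfies $U(m)\le U_0+\delta$, and for all $r\ge1$*

$$
\left|\omega(S_0^zS_r^z)-\frac{m^2}4\right|\le\delta,\qquad
\left|\omega(S_0^+S_r^-)-\frac{1-m^2}4e^{-i\varphi r}\right|\le\delta+C\varepsilon r.\tag{6}
$$

The first bound in (6) is uniform in $r$, so it describes true long-range order at fixed $\varepsilon$.

With $\lambda_c=(\lambda_h+\lambda_f)/2$, minimizing (5) gives the following diagram.

| | $z$ ferromagnet, $m^2\simeq1$ | Conical phase | Helix, $m\simeq0$ |
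|---|---|---|---|
| $\varphi>\varphi_*$ | $\lambda<\lambda_c$ | absent | $\lambda>\lambda_c$ |
| $\varphi<\varphi_*$ | $\lambda<\lambda_f$ | $\lambda_f<\lambda<\lambda_h$ | $\lambda>\lambda_h$ |

The helix is the region identified numerically as a Luttinger liquid in [1]. Below we take $\Lambda>\max(|\lambda_f|,\lambda_h)$.

### 3.1 Phase Transition between the Ferromagnet and the Helix

**Corollary 1.** *Let $\varphi>\varphi_*$. For every sufficiently small $J_\Delta>0$ there is a first-order transition at*

$$
\frac{J_z^c}{J}=-2+\left(\frac7{4\sin\varphi}-\frac{\cot^2\varphi}2+o(1)\right)\left(\frac{J_\Delta}J\right)^2.\tag{7}
$$

*There the derivative of the energy per site with respect to $J_z$ jumps by $\frac14+o(1)$. Ergodic ground states with $|m|=1-o(1)$ and with $m=o(1)$ coexist at this point.*

*Proof.* Here $U$ is strictly concave in $m^2$. By the Theorem, every ergodic ground state is either ferromagnetic, with $\omega(\sigma_0\sigma_1)=1-o(1)$, or helical, with $\omega(\sigma_0\sigma_1)=o(1)$. Only the first type occurs for $\lambda<\lambda_c-o(1)$, and only the second for $\lambda>\lambda_c+o(1)$.

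The energy is concave in $J_z$, and $\omega(\sigma_0\sigma_1)/4$ is a supergradient for every ground state. So $\omega(\sigma_0\sigma_1)$ cannot increase with $\lambda$, and a single threshold separates the two types. The one-sided derivatives at the threshold are $\frac14-o(1)$ and $o(1)$. Limits of ground states from the two sides are ground states at the threshold, and their ergodic components include both types. ∎

For $\varphi=1$ and $J_\Delta=0.2J$, the explicit terms of (7) give $J_z^c/J\simeq-1.925$. The DMRG value reported in [1] is $-1.922$. This is a consistency check only, since we do not compute $\varepsilon_0$.

### 3.2 The Conical Phase

**Corollary 2.** *Let $\varphi<\varphi_*$. As $\varepsilon\to0$, every ergodic ground state satisfies, uniformly in $\lambda$,*

$$
m^2=\min\left\{1,\max\left\{0,\frac{\lambda_h-\lambda}{\lambda_h-\lambda_f}\right\}\right\}+o(1).\tag{8}
$$

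*Any jump of the derivative of the energy with respect to $J_z$ is $o(1)$. For fixed $\lambda\in(\lambda_f,\lambda_h)$ and small $\varepsilon$, time reversal is spontaneously broken, and both the long-range $z$ order and the vector chirality are nonzero.*

*Proof.* Now $U$ is strictly convex in $m^2$, and (8) is its minimizer. The one-sided derivatives of the energy are ground-state values of $S^z_0S^z_1$, so both equal $m^2/4+o(1)$. By (6),

$$
\omega(S_0^xS_1^y-S_0^yS_1^x)=\tfrac14(1-m^2)\sin\varphi+o(1).\qquad∎
$$

For example, at $\varphi=0.5$ the conical phase occupies approximately $0.82<\lambda<3.13$. In this range of angles the magnetization does not jump from the ferromagnet to the helix.

### 3.3 The Effective Potential

We first write the Hamiltonian as a sum of squares plus terms of order $\varepsilon^2$. Let $\zeta=(1-\sin\varphi)/\cos\varphi\in(0,1)$, and define

$$
Y=\sum_{i<l}a_{il}s_i^+s_l^++\text{H.c.},\qquad
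a_{il}=-\frac{e^{i\varphi(i+l)}\zeta^{|l-i|-1}}{2\sin\varphi},\qquad
D_j=Y-P_jYP_j .
$$

The coefficient of $s_i^+s_l^+$ in $\sum_jD_j$ is

$$
\begin{cases}
a_{il}\,[4-2(\zeta+\zeta^{-1})\cos\varphi]=0,& l>i+1,\\
a_{il}\,[2-2\zeta\cos\varphi]=-e^{i\varphi(2i+1)},& l=i+1 .
\end{cases}
$$

Thus $\sum_jD_j=\sum_jv_j$, coefficient by coefficient. Since $D_j$ anticommutes with $P_j$,

$$
h_j+\varepsilon D_j=\tfrac12(h_j+\varepsilon D_j)^2-\tfrac12\varepsilon^2D_j^2 .\tag{9}
$$

The remaining energy density is $\varepsilon^2w_j$, with $w_j=\frac14\lambda\sigma_j\sigma_{j+1}-\frac12D_j^2$.

We now evaluate $w_j$ in a product of states $|n\rangle$. Explicitly,

$$
D_j=(s_j^+-s_{j+1}^+)\sum_{l\ne j,j+1}d_l\,s_l^++\text{H.c.},
$$

where, for $r\ge1$,

$$
d_{j+1+r}=\tfrac12e^{i\varphi(2j+1+r)}\zeta^{r-1}(\zeta+i),\qquad
d_{j-r}=-\tfrac12e^{i\varphi(2j+1-r)}\zeta^{r-1}(\zeta-i).
$$

Summing the geometric series gives $\sum_l|d_l|^2=1/(2\sin\varphi)$ and $\sum_ld_l=ie^{i\varphi(2j+1)}\cot\varphi$.

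Let $\alpha$ be the azimuth of $n$, and put $p=(1-n_z)/2$ and $q=(1+n_z)/2$. With a suitable phase for $|{-n}\rangle$,

$$
s^+|n\rangle=e^{i\alpha}\big(\sqrt{pq}\,|n\rangle-p|{-n}\rangle\big),\qquad
s^-|n\rangle=e^{-i\alpha}\big(\sqrt{pq}\,|n\rangle+q|{-n}\rangle\big).
$$

Setting $\tilde d_l=e^{2i\alpha}d_l$, we obtain

$$
\tfrac12\langle D_j^2\rangle_n=pq\,\Big|\sum_l(p\tilde d_l-q\tilde d_l^{\,*})\Big|^2+\sum_l\big|p^2\tilde d_l+q^2\tilde d_l^{\,*}\big|^2 .
$$

The two terms come from virtual states with one and two magnons. Since $pq(p^2+q^2)=(1-n_z^4)/8$ and $p^4+q^4=(1+6n_z^2+n_z^4)/8$, it follows that

$$
\langle w_j\rangle_n=U(n_z)+\operatorname{Re}\left[\kappa\,e^{4i\varphi j}(n_x+in_y)^4\right],\tag{10}
$$

with $\kappa$ depending only on $\varphi$. The last term has bounded partial sums in $j$, because $0<4\varphi<2\pi$. The tricritical angle arises because the one- and two-magnon contributions to $m^4$ have opposite signs.

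Appendix A derives two estimates from (9) and (10).

**Lemma 1.** *If $|I|=R$ with $\varepsilon^{-1/2}\le R\le\varepsilon^{-1}$, then, as operators,*

$$
H_I\ge\varepsilon^2R\left[U(m_I)-C(\varepsilon R+R^{-1/2})\right].
$$

**Lemma 2.** *Let $|I|=N$ with $\varepsilon^{-1}\le N\le\varepsilon^{-3/2}$, and let $n_z=n'_z$. There is a state on $\bar I$ whose first two spins are in $|n\rangle$, whose last two spins are in $|n'\rangle$, and for which*

$$
\langle H_I\rangle\le\varepsilon^2NU(n_z)+C(N^{-1}+\varepsilon^3N^{3/2}).
$$

For adjacent intervals $I$ and $I'$, the sets $\bar I$ and $\bar I'$ share two sites. States that put both sites in the same $|n\rangle$ can therefore be joined, and their energies add exactly.

Use Lemma 1 with $R=\lceil\varepsilon^{-2/3}\rceil$, and join the states of Lemma 2 with $N=\lceil\varepsilon^{-6/5}\rceil$. This gives

$$
U_0-C\varepsilon^{1/3}\le e_0/\varepsilon^2\le U_0+C\varepsilon^{2/5},\tag{11}
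$$

which proves part (i) of the Theorem.

Appendix B bounds the energy gained by cutting the chain, uniformly in the length of the piece.

**Lemma 3.** *$\Gamma:=\sup_{L\ge0}\,[e_0L-E(L)]\le C\varepsilon^{23/20}$.*

### 3.4 Selection of a Single Minimum

The energy asymptotics alone do not exclude a ground state made of long domains belonging to different minima of $U$. Such a state could smear the transition or destroy long-range order. We exclude it by locating one domain wall and cutting it out. Both operations cost less than the energy of the wall.

Let $R=\lceil\varepsilon^{-19/20}\rceil$ and $W_j=[j+1,j+R]$.

**Proposition.** *Fix a real Lipschitz function $\chi$ on $[-1,1]$ and $0<\gamma<1$. For small $\varepsilon$ and every ergodic ground state $\omega$, there is $\mu\in[-1,1]$ with*

$$
|\chi(\mu)-\omega(\chi(m_{W_0}))|\le12\gamma,\qquad U(\mu)\le U_0+C\varepsilon^{1/20}.
$$

*Here and in the proof, constants may also depend on $\chi$ and $\gamma$.*

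*Proof.* We work in the basis of $S^z$ configurations $\eta$. Let $g_s$ be real functions with $\sum_sg_s^2=1$ on the support of $\psi$. Expanding the right-hand side verifies the IMS formula

$$
\langle\psi,H_I\psi\rangle=\sum_s\langle g_s\psi,H_Ig_s\psi\rangle+\frac12\sum_{\eta,\eta'}\overline{\psi(\eta)}H_I(\eta,\eta')\psi(\eta')\sum_s\big(g_s(\eta)-g_s(\eta')\big)^2 .\tag{12}
$$

The off-diagonal elements of $H_I$ are exchanges of neighbours, of size at most $1$, and flips of neighbouring pairs, of size at most $C\varepsilon$.

*Scales.* Put $G_0(j)=\chi(m_{W_j})$ and $\bar\chi=\omega(G_0(0))$. For $n\ge1$ let $R_n=2^{n-1}R$, and let $G_n(j)$ be the average of $G_0(j),\dots,G_0(j+R_n-1)$. Fix a large integer $M$, take $I=[1,4R_M]$, and set

$$
\gamma_n=2^{-n/4}\gamma,\qquad\delta_n=\gamma+2\sum_{l=n+1}^M\gamma_l\le12\gamma .
$$

Let $\mathcal S_n(j)$ be the set of configurations with $|G_n(j)-\bar\chi|\le\delta_n$. Let $\mathcal E_n$ be the infimum of $\langle H_I\rangle-e_0|I|$ over unit vectors supported in some $\mathcal S_n(j)$ with $0\le j\le\sum_{l=n+1}^MR_l$.

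*The largest scale.* Apply (12) to $\omega$ with $g_1=\cos\theta$ and $g_2=\sin\theta$. Here $\theta$ is a Lipschitz function of $|G_M(0)-\bar\chi|$, equal to $0$ below $\gamma/2$ and to $\pi/2$ above $\gamma$. Each move changes $G_M(0)$ by at most $C/R_M$, so the last term of (12) is $O(1/R_M)$. Hence

$$
0=\omega(H_I)-e_0|I|\ge\omega(g_1^2)\,\mathcal E_M-\omega(g_2^2)\,\Gamma-C/R_M .
$$

By ergodicity $\omega(g_2^2)\to0$ as $M\to\infty$. Therefore $\limsup_{M\to\infty}\mathcal E_M\le0$.

*From one scale to the next.* On $\mathcal S_n(j)$ define, for $0\le s<R_n$,

$$
f_s=\big(\delta_{n-1}-|G_{n-1}(j+s)-\bar\chi|\big)_+,\qquad g_s=f_s/\|f\|_2 .
$$

The number $G_n(j)$ is a convex combination of the numbers $G_{n-1}(j+s)$, and consecutive ones differ by at most $C/R_n$. One of them therefore lies within $C/R_n$ of $G_n(j)$. Since $\gamma_nR_n\ge\gamma R/2$ is large, at least $c\gamma_nR_n$ indices have $f_s\ge\gamma_n$. Thus

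$$
\|f\|_2^2\ge c\gamma_n^3R_n .
$$

Write $\Delta$ for the change under one move. An exchange alters the magnetization of at most two windows $W_i$, each by $O(1/R)$. A pair flip alters that of $O(R)$ windows, each by $O(1/R)$. So $\|\Delta f\|_1\le C/R$ for an exchange and $\|\Delta f\|_1\le C$ for a pair flip. In both cases $\|\Delta f\|_\infty\le C/R_n$.

We have $\|\Delta g\|_2^2\le4\|\Delta f\|_1\|\Delta f\|_\infty/\|f\|_2^2$, and only $O(R_n)$ moves affect $f$. By the Schur test, the last term of (12) is at most

$$
CR_n\,\frac{(R^{-1}+\varepsilon)/R_n}{\gamma_n^3R_n}\le CR^{-2}2^{-n/4}
$$

in absolute value. Each $g_s\psi$ is supported in $\mathcal S_{n-1}(j+s)$, so

$$
\mathcal E_{n-1}\le\mathcal E_n+CR^{-2}2^{-n/4}.
$$

These errors are summable uniformly in $M$. For large $M$ we conclude that $\mathcal E_0\le CR^{-2}$.

*Cutting out the window.* There is thus a window $W\subset I$ and a unit vector, supported where $|\chi(m_W)-\bar\chi|\le12\gamma$, with $\langle H_I\rangle\le e_0|I|+CR^{-2}$. Bound the two parts of $I\setminus W$ by Lemma 3 and the window by Lemma 1:

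$$
\langle H_I\rangle\ge e_0(|I|-R)-2\Gamma+\varepsilon^2R\big[\langle U(m_W)\rangle-C\varepsilon^{1/20}\big].
$$

With (11), this gives

$$
\langle U(m_W)\rangle-U_0\le C\varepsilon^{1/20}+\frac{2\Gamma+CR^{-2}}{\varepsilon^2R}\le C\varepsilon^{1/20}.
$$

Some value $\mu$ of $m_W$ on the support of the vector has the required properties. ∎

*Proof of part (ii) of the Theorem.* Take any sequence $\varepsilon\to0$, with parameters $\lambda$ and ergodic ground states $\omega$. It suffices to verify the claims along a subsequence. We may therefore assume that $\lambda$ converges and that the law of $m_{W_0}$ converges weakly to a measure $\nu$.

Since $\varphi\ne\varphi_*$, the limiting potential has a finite set $\mathcal M$ of minimizers. The Proposition, with $\gamma$ arbitrarily small, gives

$$
\int\chi\,d\nu\in\chi(\mathcal M)\quad\text{for every Lipschitz }\chi .
$$

Taking $\chi=\operatorname{dist}(\cdot,\mathcal M)$ shows that $\nu$ is supported in $\mathcal M$. Taking $\chi$ equal to $1$ at one minimizer and $0$ at the others shows that each weight is $0$ or $1$. So $\nu$ is a point mass at a minimizer $m_*$. Consequently $m\to m_*$ and $\omega(|m_{W_0}-m_*|)\to0$.

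By (4) and (11), $\omega(h_0)\le C\varepsilon^2$. By (3), a transposition over a distance $r$ changes the expectation of $A$ by at most $C\varepsilon r\|A\|$.

For $r\ge3R$, average each factor of $\sigma_0\sigma_r$ over its own window:

$$
\omega(\sigma_0\sigma_r)=\omega(m_{W_0}m_{W_r})+O(\varepsilon R)=m_*^2+o(1),
$$

uniformly in $r$. For $r<3R$, first transpose the sites $r$ and $3R$.

Finally, $\omega(P_{0r})=1-O(\varepsilon r)$ fixes the real part of $\omega(s_0^+s_r^-)$. Its imaginary part is the expectation of an operator odd under $P_{0r}$, and so is $O(\varepsilon r)$. Since $S_0^+S_r^-=e^{-i\varphi r}s_0^+s_r^-$, this proves (6). ∎

### 3.5 Phase Transition between the Two Ferromagnets

The boundary with the $x$ ferromagnet lies outside our scaling window, and we do not determine it. A known theorem does constrain it. Ogata and Tasaki [17] proved that a spin-1/2 chain with a finite-range, translation-invariant and time-reversal-invariant Hamiltonian cannot have a unique gapped ground state. This applies to (1). The strip suggested in [1], if it exists, cannot be the unique gapped disordered phase that two ordinary Ising transitions would suggest.

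## 4. Spin-Orbit-Coupled Bosons and Fermionic Nanowires

### 4.1 Bosons

The two-component Bose–Hubbard model of [1] realizes the lines $J_\Delta/J=\pm\frac12(J_z/J+2)\cos\varphi$. On them $|\lambda|=2/(\varepsilon\cos\varphi)$, which diverges as $\varepsilon\to0$. Near the Heisenberg point these lines therefore miss the conical phase. Reaching it there requires independent control of the two anisotropies.

### 4.2 Fermions

After a Jordan–Wigner transformation, $J_\Delta$ is the pairing amplitude, $J_z$ is the interaction, $\varphi$ encodes the supercurrent, and the density is $(1+m)/2$.

For $\varphi>\varphi_*$, increasing the attraction drives a first-order transition from a nearly half-filled wire to a nearly full or nearly empty one. For $\varphi<\varphi_*$, particle–hole symmetry breaks spontaneously at the intermediate densities given by (8). Phase separation in an attractive Kitaev chain has previously been studied at mean-field level [18].

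A chemical potential $-\varepsilon^2\xi\sum_j\sigma_j$, with bounded $\xi$, adds $-\xi\sigma_j$ to $w_j$ and preserves the mirror symmetry. The proof of the Theorem does not use time reversal. It therefore holds unchanged with $U(m)-\xi m$ in place of $U(m)$.

## 5. Conclusions

At weak in-plane anisotropy, the ground states of the XYZ chain with DM interactions are selected by the potential (5). Above the tricritical angle, the transition out of the $z$ ferromagnet is first order and lies at (7). Below that angle, a conical phase with magnetization (8) separates the ferromagnet from the helix. The angle $\varphi=1$ studied in [1] lies just on the first-order side.

We have not proved gaplessness or power laws in the helix and the conical phase, nor that $m$ vanishes exactly in the helix. Jumps at the edges of the conical phase are shown to vanish as $J_\Delta\to0$, but are not excluded at fixed $J_\Delta$. The boundaries of the $x$ ferromagnet also remain to be established rigorously.

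## Appendix A. Error Estimates for the Effective Potential

Let $I=[a,b]$. Define $D_j^I$ and $w_j^I$ as before, with $Y$ restricted to pairs in $\bar I$. Then $\sum_{j=a}^{b-1}\|w_j^I-w_j\|\le C$. Put

$$
B=\sum_{j\in I}v_j-\sum_{j=a}^{b-1}D_j^I .
$$

Equation (9) gives, with an error bounded in norm,

$$
H_I=\frac12\sum_{j=a}^{b-1}(h_j+\varepsilon D_j^I)^2+\varepsilon^2\sum_{j=a}^{b-1}w_j^I+\varepsilon B+\frac{h_{a-1}+h_b}2+O(\varepsilon^2).\tag{A.1}
$$

**The boundary term.** We claim that for every unit vector

$$
|\langle B\rangle|\le C\big(\langle T_I\rangle^{1/2}+\zeta^{|I|}\big).\tag{A.2}
$$

Write $B=\sum_{i<l}\beta_{il}s_i^+s_l^++\text{H.c.}$ Since $\sum_jD_j=\sum_jv_j$, the coefficient $\beta_{il}$ vanishes unless $i\le a$ or $l\ge b$. Moreover $|\beta_{il}|\le C\zeta^{l-i}$.

Up to $O(\zeta^{|I|})$, the coefficients at the two ends sum to $c_1e^{2i\varphi a}$ and $c_2e^{2i\varphi b}$, with $c_1,c_2$ independent of $I$. The total is zero, because the coefficients of each $v_j$ and each $D_j^I$ sum to zero. Let $b\to\infty$ at fixed $a$. The sequence $e^{2i\varphi b}$ does not converge, so $c_1=c_2=0$.

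By (3), replacing a left-end operator $s_i^+s_l^+$ by $s_{a-1}^+s_a^+$ changes its expectation by at most $C((l-a+1)\langle T_I\rangle)^{1/2}$. These errors are summable against $|\beta_{il}|$, and the replaced terms cancel. The right end is treated in the same way, which proves (A.2).

**Proof of Lemma 1.** Consider a unit vector $\psi$. If $\langle H_I\rangle>\varepsilon^2R\max U$, the bound holds for $\psi$. Otherwise (4) gives $\langle T_I\rangle\le C\varepsilon^2R$. By (3), every transposition in $\bar I$ then moves $\psi$ by at most $C\varepsilon R$.

Let $A$ act on at most four sites of $\bar I$. At a cost $C\varepsilon R\|A\|$ in its expectation, we can move it to four fixed sites and compress it to their symmetric subspace. An operator on that subspace is determined by its symbol $n\mapsto\langle A\rangle_n$. Hence there is a linear functional $\mathcal L$ on the finite-dimensional space of symbols, bounded uniformly in $\psi$, such that

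$$
\big|\langle A\rangle-\mathcal L(\langle A\rangle_n)\big|\le C\varepsilon R\|A\| .
$$

Each $w_j^I$ is a sum of such operators whose norms have a bounded sum. So is $U(m_I)$, whose symbol is $U(n_z)+O(1/R)$. By (10),

$$
\sum_j\langle w_j^I\rangle=R\,\mathcal L(U)+O(1+\varepsilon R^2)=R\,\langle U(m_I)\rangle+O(1+\varepsilon R^2).
$$

Drop the nonnegative terms in (A.1). By (A.2), $\varepsilon|\langle B\rangle|\le C\varepsilon^2R^{1/2}$. The claimed inequality therefore holds for every $\psi$. ∎

**Proof of Lemma 2.** Let $\Omega$ be a product state with constant $n_z$ and the prescribed end spins, whose azimuth $\alpha_j$ changes by at most $C/N$ per bond. Let $Y^\circ$ be the restriction of $Y$ to $[a+1,b-1]$, and take

$$
\psi=(1-\varepsilon Y^\circ)\Omega .
$$

This leaves the four end spins unchanged.

Summation by parts shows that $\sum_je^{2i\varphi j+2i\alpha_j}$ and $\sum_je^{4i\varphi j+4i\alpha_j}$ are bounded. So $Y^\circ$ has mean $O(1)$ in $\Omega$, and its variance is $O(N)$. Thus $\|\psi-\Omega\|\le C\varepsilon\sqrt N$, which is small. By (10), the normalized state satisfies

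$$
\sum_j\langle w_j^I\rangle=NU(n_z)+O(1+\varepsilon N^{3/2}).
$$

Put $D_j^\circ=Y^\circ-P_jY^\circ P_j$. The identity $h_jY^\circ=D_j^\circ+P_jY^\circ P_jh_j$ yields

$$
(h_j+\varepsilon D_j^I)\psi=h_j\Omega-\varepsilon P_jY^\circ P_jh_j\Omega+\varepsilon(D_j^I-D_j^\circ)\Omega-\varepsilon^2D_j^IY^\circ\Omega .
$$

The four terms have norms at most

$$
C/N,\qquad C\varepsilon N^{-1/2},\qquad C\varepsilon(\zeta^{j-a}+\zeta^{b-j}),\qquad C\varepsilon^2\sqrt N .
$$

For the second, note that $h_j\Omega=A_j\Omega$ for a two-site operator with $\|A_j\|\le C/N$, and that $\|[Y^\circ,A_j]\|\le C/N$.

The squares in (A.1) therefore contribute at most $C(N^{-1}+\varepsilon^2+\varepsilon^4N^2)$. The same bounds give $\langle T_I\rangle\le C(N^{-1}+\varepsilon^2N)$, which controls $B$ through (A.2). Finally, $h_{a-1}\psi=h_b\psi=0$. In the stated range of $N$, all errors are $O(N^{-1}+\varepsilon^3N^{3/2})$. ∎

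## Appendix B. Error Estimate for a Cut

We prove Lemma 3 by joining a nearly optimal piece of chain to its mirror image.

**Step 1: the end of a nearly optimal piece.** A product of finite-chain ground states gives $e_0(L+2)\le E(L)+C$, so $\Gamma$ is finite. Choose $L$ with $e_0L-E(L)\ge\Gamma-\varepsilon^2$, and put $k=\lceil\varepsilon^{-3/5}\rceil$. If $L<k$, then (4) and (11) give $\Gamma\le C\varepsilon^{7/5}$ and we are done.

Otherwise let $\Psi$ be a normalized ground state of $H=H_{[1,L]}$. Let $K$ be the final segment of $[1,L]$ with $|\bar K|=k$. The choice of $L$ implies

$$
\langle H_K\rangle\le E(L)-E(L-|K|)\le e_0|K|+\varepsilon^2 .
$$

By (4), (11) and Lemma 1,

$$
\langle T_K\rangle\le C\varepsilon^2k,\qquad\langle U(m_K)\rangle-U_0\le C\varepsilon^{3/10}.\tag{B.1}
$$

Let $\Pi$ project onto the symmetric subspace of $\bar K$. In terms of the total rotated spin $\mathbf s$ of $\bar K$,

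$$
\sum_{i<l}(1-P_{il})=\tfrac k2\big(\tfrac k2+1\big)-\mathbf s^2\ge k(1-\Pi).
$$

With (3), this gives $\langle1-\Pi\rangle\le Ck^3\varepsilon^2\le\frac12$.

Let $dn$ be normalized area on the sphere. The measure

$$
d\rho=(k+1)\big\langle(|n\rangle\langle n|)^{\otimes k}\big\rangle\,dn
$$

has mass $\langle\Pi\rangle\ge\frac12$. Its marginal in $n_z$ is a mixture over the symmetric states of fixed magnetization $m_K=\mu$. In each of them, $(1+n_z)/2$ has a beta distribution with mean $(1+\mu)/2+O(1/k)$ and variance $O(1/k)$. Thus (B.1) gives $\int(U(n_z)-U_0)\,d\rho\le C\varepsilon^{3/10}$.

By Markov's inequality, for a suitable constant $C$,

$$
\rho(\mathcal G)\ge\tfrac14,\qquad\mathcal G=\{n:\ U(n_z)\le U_0+C\varepsilon^{3/10}\}.\tag{B.2}
$$

**Step 2: a filter that pins the last two spins.** Number the sites of $\bar K$ from the right by $i=1,\dots,k$. Let $\nu_i$ project site $i$ onto $|{-n}\rangle$; we call such a spin flipped. Set $u_1=1$, $u_k=0$, and

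$$
u_i=\Big(\frac{k-1-i}{k-3}\Big)^2\quad(2\le i\le k-1),\qquad X=\sum_iu_i\nu_i,\qquad F=F_n=(1-X)_+ .
$$

Since $u_1=u_2=1$, the vector $F\Psi$ has its last two spins in $|n\rangle$. Since $u_{k-1}=u_k=0$, $F$ commutes with $\mathfrak h_j$ for $j\notin K$. Also $F^2\ge(|n\rangle\langle n|)^{\otimes k}$, so (B.2) gives

$$
\int_{\mathcal G}\|F_n\Psi\|^2dn\ge\frac1{4(k+1)}.\tag{B.3}
$$

Let $Q=Q_n$ project onto configurations with at most ten flips among the sites $i\le k/2$. These sites have $u_i\ge\frac14$. So $Q$ contains all configurations with $X<2$, even after three further flips.

In the spin-$S$ sector of those sites, $Q_n$ selects at most eleven eigenvalues of the spin along $n$. It vanishes there unless $S\ge k/4-11$. Schur's lemma therefore gives

$$
\int Q_n\,dn\le C/k.\tag{B.4}
$$

For a transposition $\tau$ of sites $i,l\in\bar K$ with $|i-l|\le2$, write $F^\tau=\tau F\tau$. Then

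$$
(F-F^\tau)^2\le(u_i-u_l)^2(\nu_i+\nu_l)\mathbf 1_{X<2},\qquad
(u_i-u_l)^2\le Ck^{-2}\big(\min(u_i,u_l)+k^{-2}\big).
$$

Summing over all such transpositions gives

$$
\sum_\tau(F-F^\tau)^2\le Ck^{-2}(X+k^{-1})\mathbf 1_{X<2}\le Ck^{-2}Q.\tag{B.5}
$$

**Step 3: the cost of the filter.** Define $Z_F(A)=FAF-\frac12(F^2A+AF^2)$. Because $H\Psi=E(L)\Psi$,

$$
\langle F\Psi,(H-E(L))F\Psi\rangle=\sum_{j\in K}\langle Z_F(\mathfrak h_j)\rangle .
$$

We estimate the three parts of (2) separately.

For the exchange part, $Z_F(h_j)=\frac12(F-F^{P_j})^2P_j\le\frac12(F-F^{P_j})^2$. By (B.5), the total is at most $Ck^{-2}\langle Q\rangle$.

For any operator $A$ on three sites, $Z_F(A)=QZ_F(A)Q$. So the terms containing $\lambda$ contribute at most $C\varepsilon^2k\langle Q\rangle$.

For $v_j$, let $\tau=P_{j-1,j+1}$. Since $\tau v_j\tau=-v_j$,

$$
2Z_F(v_j)=\big[Z_F(v_j)-Z_{F^\tau}(v_j)\big]+\big[Z_F(v_j)-\tau Z_F(v_j)\tau\big].
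$$

Every term of the first bracket contains a factor $F-F^\tau$, and is unchanged by multiplication with $Q$ on either side. Its expectation is at most $C\|(F-F^\tau)\Psi\|\,\|Q\Psi\|$. By Cauchy–Schwarz and (B.5), the sum over $j$ is at most $Ck^{-1/2}\langle Q\rangle$.

In the second bracket, integrate over $n$ first. By (B.4), the operator $\int Z_{F_n}(v_j)\,dn$ has norm at most $C/k$, and $\tau$ does not depend on $n$. By (3) and (B.1), the integrated sum over $j$ is at most $(C/k)(k\langle T_K\rangle)^{1/2}\le C\varepsilon$.

Combining these bounds with (B.4), and restoring the factor $\varepsilon$ of $v_j$,

$$
\int\langle F_n\Psi,(H-E(L))F_n\Psi\rangle\,dn\le\frac Ck\big(k^{-2}+\varepsilon k^{-1/2}+\varepsilon^2k\big)\le\frac{C\varepsilon^{6/5}}k .
$$

The integrand is nonnegative. By (B.3), there is $n\in\mathcal G$ for which $F_n\Psi\neq0$ and the normalized vector has energy at most $E(L)+C\varepsilon^{6/5}$.

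**Step 4: doubling.** Let $N=\lceil\varepsilon^{-23/20}\rceil$. Place the mirror image of this vector on the interval $[L+N+1,2L+N]$. Its first two spins are in a state $|n'\rangle$ with $n'_z=n_z$. Join the two pieces by the state of Lemma 2 on $[L+1,L+N]$. By (11) and (B.2),

$$
\begin{aligned}
E(2L+N)&\le2E(L)+e_0N+C\big(\varepsilon^{6/5}+\varepsilon^{2+3/10}N+N^{-1}+\varepsilon^3N^{3/2}\big)\\
&\le2E(L)+e_0N+C\varepsilon^{23/20}.
\end{aligned}
$$

Therefore

$$
\Gamma\ge e_0(2L+N)-E(2L+N)\ge2(\Gamma-\varepsilon^2)-C\varepsilon^{23/20}.
$$

Since $\Gamma$ is finite, $\Gamma\le C\varepsilon^{23/20}$. ∎
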